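\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{On complete 3-manifolds with constant Ricci eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs \((\rho,\sigma)\) for which there is a complete Riemannian 3-manifold with constant Ricci eigenvalues \((\rho,\rho,\sigma)\).
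If \(\sigma<0\) and \(\rho\neq\sigma\), there is one exactly when \(0\leq\rho\leq|\sigma|/8\).
In particular, there are complete curvature homogeneous 3-manifolds whose curvature tensor is not that of any homogeneous space.
\end{abstract}
\maketitle

A Riemannian manifold is \emph{curvature homogeneous} if any two of its tangent spaces are related by a linear isometry which preserves the curvature tensor \cite{Singer}.
It has a \emph{homogeneous model} if this curvature tensor is also that of some homogeneous space.
In dimension three, curvature homogeneity says that the eigenvalues of the Ricci tensor are constant, and one is led to ask which triples of constants occur.

The answer is known for local metrics and for homogeneous ones.
Locally every triple occurs, see \cite{Kowalski}, \cite{KP} and \cite{ST}.
For homogeneous spaces there are strong restrictions, found by Milnor \cite{Milnor} and completely determined in \cite{KN}.
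For instance, the signature \((+,+,-)\) never occurs.
For complete metrics the question is open, and to our knowledge it was not known whether a complete metric can realize any triple which a homogeneous one does not.
In dimension four, Tsukada's hypersurface \cite{Tsukada} is an example without a homogeneous model, see \cite{KTV}.

We answer the question for all triples with a repeated entry:

\begin{main}\label{thm:classification}
Let \(\rho,\sigma\in\R\).
There is a complete Riemannian 3-manifold with constant Ricci eigenvalues \((\rho,\rho,\sigma)\) if and only if
\begin{equation*}
\sigma\geq0,\qquad\text{or}\qquad\rho=\sigma,\qquad\text{or}\qquad0\leq\rho\leq-\frac{\sigma}{8}.
\end{equation*}
Such a manifold has a homogeneous model unless \(0<\rho\leq-\sigma/8\), in which case it has none.
\end{main}

Only the case \(\sigma<0\), \(\rho\neq\sigma\) requires work, and there we scale the metric so that \(\sigma=-2\).
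The earlier obstructions in this case assume compactness or finite volume.
Yamato \cite{Yamato} showed that no closed manifold has constant eigenvalues \((\rho,\rho,-2)\) with \(\rho>0\), and Aazami and Melby-Thompson \cite{AM} extended this to the case where \(\rho\) is a positive function.
By a theorem of Schmidt and Wolfson \cite{SW1}, a complete example of finite volume is locally homogeneous and has \(\rho=0\), see also \cite{GG1}.
Complete inhomogeneous examples were constructed in \cite{SW2} and by Gorodski and Guimar\~aes \cite{GG2}, who asked whether the structure equations have complete solutions of a different kind.
All of these examples have \(\rho=0\).

Our obstruction needs only completeness, and the double eigenvalue does not have to be constant:

\begin{main}\label{thm:obstruction}
There is no complete Riemannian 3-manifold with Ricci eigenvalues \((f,f,-2)\), where the function \(f\) satisfies either
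\begin{enumerate}[label = (\alph*)]
\item \(\inf f>\frac14\), or \label{item:positive}
\item \(\sup f<0\) and \(\inf|f+2|>0\). \label{item:negative}
\end{enumerate}
\end{main}

The constant \(\frac14\) is sharp.
The examples which show this are explicit up to the solution of an ODE:

\begin{main}\label{thm:examples}
Let \(0<\rho\leq\frac14\) and \(0<\theta_0<\frac{\pi}{4}\).
The solution \(a(s)\), \(\theta(s)\) of
\begin{equation}\label{eq:ode}
\begin{gathered}
a''=a\cos\theta,\qquad(a\theta')'=-\rho\,a\sin\theta,\\
a(0)=1,\qquad\theta(0)=\theta_0,\qquad a'(0)=\theta'(0)=0
\end{gathered}\tag{\(\dagger\)}
\end{equation}
exists for all \(s\in\R\), and
\begin{equation}\label{eq:metric}
\begin{split}
g={}&(dt-a'\,dw)^2+\tfrac14e^{2t}(ds+a\,dw)^2+\tfrac14e^{-2t}(ds-a\,dw)^2\\
&+\tfrac12\cos\theta\,(ds^2-a^2dw^2)
\end{split}\tag{\(\star\)}
\end{equation}
is a complete analytic Riemannian metric on \(\R^3\) with Ricci eigenvalues \((\rho,\rho,-2)\).
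Different values of \(\theta_0\) give non-isometric metrics.
\end{main}

The metric \eqref{eq:metric} is invariant under translation in \(w\), so we obtain examples on \(\R^2\times S^1\) as well.

The proofs are based on the \emph{splitting tensor} \(C=-\nabla T\), where \(T\) is a unit eigenvector field of the simple Ricci eigenvalue.
When \(\sigma=0\) this tensor is nilpotent, and one restricts the curvature by integrating the structure equations along the complete integral curves of its kernel, see \cite{Brooks} and, in all dimensions, \cite{VanHook}.
When \(\sigma=-2\) it has two real eigendirections, and the angle \(\theta\) between them satisfies an equation of sine-Gordon type.
This resembles the situation in Hilbert's theorem on hyperbolic surfaces in \(\R^3\) \cite{Hilbert}, and as in the classical proofs of that theorem we use the monotonicity of \(\theta\) along one family of curves, together with \(0<\theta<\pi\).
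The difference is that our two directions need not be tangent to a surface.
As a result the curves along which \(\theta\) is monotone can escape to infinity, and this leaves room for complete solutions.
An estimate for the rate of escape reduces part \ref{item:positive} of Theorem \ref{thm:obstruction} to the classical fact that \(\varphi''+\kappa\varphi/v^2=0\) is oscillatory for \(\kappa>\frac14\).

We do not treat triples with three distinct entries, for which the question remains open.

In section \ref{sec:prelim} we construct a frame adapted to the splitting tensor and derive the equation for \(\theta\).
Section \ref{sec:examples} contains the proof of Theorem \ref{thm:examples}.
In section \ref{sec:strip} we transfer the structure equations to a half-strip in the plane, and in section \ref{sec:obstruction} we use them to prove Theorem \ref{thm:obstruction}.
Theorem \ref{thm:classification} is deduced in section \ref{sec:models}.


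\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth and connected, and our sign convention is \(R(U,V)=\nabla_U\nabla_V-\nabla_V\nabla_U-\nabla_{[U,V]}\).

Let \(M^3\) be simply connected with Ricci eigenvalues \((f,f,-2)\), where \(f\neq-2\) everywhere.
The function \(f\) is smooth since the scalar curvature is \(2f-2\).
Let \(T\) be a unit eigenvector field of the eigenvalue \(-2\), let \(\eta=\ip{T}{\cdot}\), and let \(D=T^\perp\).
Then
\begin{equation}\label{eq:ricci}
\Ric=f\,g-(f+2)\,\eta\otimes\eta.
\end{equation}
In dimension three the Ricci tensor determines the curvature tensor, and \eqref{eq:ricci} is equivalent to
\begin{equation}\label{eq:curvature}
R(U,T)T=-U,\qquad R(U,V)T=0,\qquad\sec(D)=f+1
\end{equation}
for all \(U,V\in D\).
The splitting tensor \(C\colon D\to D\) is given by \(CU=-\nabla_UT\).
The following lemma is known, see \cite{SW1} and \cite{GG1}, and we include the short proof.

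\begin{lem}\label{lem:splitting}
If \(M\) is complete and \(\inf|f+2|>0\), then \(\nabla_TT=0\), the eigenvalues of \(C\) are \(1\) and \(-1\), and \(\nabla_TC=0\).
\end{lem}

\begin{proof}
The contracted Bianchi identity applied to \eqref{eq:ricci} gives
\begin{equation*}
(f+2)\nabla_TT=0\qquad\text{and}\qquad T(f)=(f+2)\tr C.
\end{equation*}
So the integral curves of \(T\) are complete geodesics.
Fix one of them, trivialize \(D\) along it by parallel translation, and let \(C_0\) be the value of \(C\) at time \(0\).
The flow of \(T\) carries a vector in \(D\) to a Jacobi field \(V\) with \(V'=-CV\), and \(V''=V\) by \eqref{eq:curvature}.
Hence the derivative of the flow on \(D\) is
\begin{equation*}
\Phi(t)=\cosh t\;\Id-\sinh t\;C_0,
\end{equation*}
and \(C=-\Phi'\Phi^{-1}\).
It follows that \((f+2)\det\Phi\) is constant, so
\begin{equation*}
\det\Phi=\cosh^2t-\tr C_0\,\sinh t\cosh t+\det C_0\,\sinh^2t
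\end{equation*}
is bounded on \(\R\).
The coefficients of \(e^{2t}\) and \(e^{-2t}\) must both vanish, which gives \(\tr C_0=0\) and \(\det C_0=-1\).
Then \(C_0^2=\Id\), so \(\Phi(t)=\exp(-tC_0)\) and \(C(t)=C_0\).
\end{proof}

\subsection{Chebyshev frames}
The eigenvectors of \(C\) need not be orthogonal, and it is convenient to keep them as they are.

\begin{defn}
A \emph{Chebyshev frame} on a Riemannian 3-manifold is a frame \(T,X,Y\) of unit vector fields, with \(T\) orthogonal to \(X\) and \(Y\), such that
\begin{equation}\label{eq:brackets}
[T,X]=-X,\quad[T,Y]=Y,\quad[X,Y]=-2\cos\theta\;T,\quad T(\theta)=0,
\end{equation}
where \(\theta\in(0,\pi)\) is the angle between \(X\) and \(Y\).
\end{defn}

\begin{prop}\label{prop:frameexists}
Let \(M\) be complete and simply connected with Ricci eigenvalues \((f,f,-2)\), where \(\inf|f+2|>0\).
Then \(M\) has a Chebyshev frame.
\end{prop}

\begin{proof}
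By Lemma \ref{lem:splitting} there are unit vector fields \(X,Y\) in \(D\) with \(\nabla_XT=X\) and \(\nabla_YT=-Y\), and both are parallel in the \(T\) direction.
This gives all of \eqref{eq:brackets} except for the formula for \([X,Y]\).

The \(D\) component of the equation \(R(X,Y)T=0\) is
\begin{equation*}
(\Id-C)(\nabla_XY)^D+(\Id+C)(\nabla_YX)^D=0.
\end{equation*}
The first term is a multiple of \(X\) and the second is a multiple of \(Y\), so both vanish.
Thus \((\nabla_XY)^D\) lies in \(\ker(\Id-C)=\R Y\).
It is also orthogonal to the unit vector \(Y\), and hence is zero.
In the same way \((\nabla_YX)^D=0\).
Finally,
\begin{equation*}
\ip{\nabla_XY}{T}=-\ip{Y}{\nabla_XT}=-\cos\theta,\qquad\ip{\nabla_YX}{T}=\cos\theta,
\end{equation*}
and so \([X,Y]=-2\cos\theta\;T\).
\end{proof}

We now compute the curvature of any metric with such a frame.
An equivalent form of equation \eqref{eq:sinegordon}, written in an orthonormal frame, is used in \cite{AM} for closed manifolds.

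\begin{prop}\label{prop:framecurvature}
A metric with a Chebyshev frame has Ricci tensor \eqref{eq:ricci}, where \(f\) is determined by
\begin{equation}\label{eq:sinegordon}
Y(X(\theta))=-f\sin\theta.
\end{equation}
Furthermore, \(|\nabla T|^2=2+4\cot^2\theta\).
\end{prop}

\begin{proof}
Let \(J\) be the rotation of \(D=T^\perp\) by a right angle for which \(Y=\cos\theta\,X+\sin\theta\,JX\).
Define a connection by \(\nabla_TT=\nabla_TX=\nabla_TY=0\) and
\begin{align*}
\nabla_XT&=X,&\nabla_XX&=-T-X(\theta)\,JX,&\nabla_XY&=-\cos\theta\;T,\\
\nabla_YT&=-Y,&\nabla_YX&=\cos\theta\;T,&\nabla_YY&=T+Y(\theta)\,JY.
\end{align*}
It is torsion free by \eqref{eq:brackets}.
It is compatible with the metric because \(T(\theta)=0\) and \(\ip{JX}{Y}=-\ip{X}{JY}=\sin\theta\).
So it is the Levi-Civita connection.

These formulas give \(R(X,T)T=-X\), \(R(Y,T)T=-Y\) and \(R(X,Y)T=0\).
They also give \(\nabla_Y(JX)=\sin\theta\;T\), and so with \(p=X(\theta)\) we have
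\begin{align*}
R(X,Y)X&=\nabla_X(\cos\theta\;T)+\nabla_Y(T+p\,JX)\\
&=\cos\theta\,X-Y+Y(p)\,JX=\big(Y(p)-\sin\theta\big)JX.
\end{align*}
Therefore \(\sec(D)=1-Y(p)/\sin\theta\), and \eqref{eq:curvature} holds with \(f\) as in \eqref{eq:sinegordon}.
The last claim follows from \(\nabla_XT=X\) and \(\nabla_{JX}T=-2\cot\theta\,X-JX\).
\end{proof}

\begin{rem}\label{rem:invariant}
If \(f\neq-2\), then \(T\) is determined by the metric up to sign.
Hence \(\cot^2\theta\) is an isometry invariant.
\end{rem}


\section{Constructing the examples}\label{sec:examples}

Throughout this section \(0<\rho\leq\frac14\) and \(0<\theta_0<\frac{\pi}{4}\).

\subsection{Solving the ODE}
The main point is that \(\theta\) never reaches zero.

\begin{lem}\label{lem:ode}
The solution of \eqref{eq:ode} is defined on \(\R\) and satisfies
\begin{equation*}
0<\theta\leq\theta_0,\qquad a\geq1,\qquad(a')^2\leq a^2\cos\theta.
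\end{equation*}
Moreover \(a(s)\to\infty\) as \(|s|\to\infty\).
\end{lem}

\begin{proof}
By uniqueness \(a\) and \(\theta\) are even, so we consider \(s\geq0\).
With \(\mu=a'/a\) and \(\nu=-\theta'\) the system becomes
\begin{equation}\label{eq:firstorder}
\theta'=-\nu,\qquad\mu'=\cos\theta-\mu^2,\qquad\nu'=\rho\sin\theta-\mu\nu,
\end{equation}
with \(\mu(0)=\nu(0)=0\), and \(a=\exp\int_0^s\mu\).
Let \(G(\theta)=\frac12\sin\theta\cos\theta\).
We claim that for all \(s>0\) the solution exists and satisfies
\begin{equation}\label{eq:region}
0<\theta<\theta_0,\qquad0<\mu<\sqrt{\cos\theta},\qquad0<\nu<\mu\,G(\theta).
\end{equation}
This holds for small \(s>0\), since \(\mu'(0)=\cos\theta_0\), \(\nu'(0)=\rho\sin\theta_0\) and \(\cos^2\theta_0>\frac12\geq2\rho\).
Let \((0,s_1)\) be the largest interval on which it holds, and suppose that \(s_1\) is finite.
The solution of \eqref{eq:firstorder} is bounded on this interval, so it extends past \(s_1\).
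On \((0,s_1)\) we have
\begin{gather*}
-\tfrac12\theta<\theta'<0,\qquad\mu'>0,\\
\big(a^2(\cos\theta-\mu^2)\big)'=a^2\nu\sin\theta>0,\qquad(a\nu)'=\rho\,a\sin\theta>0.
\end{gather*}
Hence every inequality in \eqref{eq:region} other than the last one is still strict at \(s_1\).
So the function \(h=\mu G(\theta)-\nu\) must satisfy \(h(s_1)=0\) and \(h'(s_1)\leq0\).
On the other hand, at \(s_1\) we have \(\nu=\mu G\), \(\mu^2\leq\cos\theta\) and \(G_\theta=\frac12\cos2\theta>0\), and therefore
\begin{align*}
h'&=(\cos\theta-\mu^2)G-\mu\nu G_\theta-\rho\sin\theta+\mu\nu\\
&=G\cos\theta-\mu^2GG_\theta-\rho\sin\theta\\
&\geq G\cos\theta\,(1-G_\theta)-\tfrac14\sin\theta=\tfrac14\sin^3\theta\cos2\theta>0.
\end{align*}
This contradiction proves the claim.
Finally, \(\mu\) is positive and increasing on \((0,\infty)\), so \(a\) increases to infinity.
\end{proof}

\subsection{Curvature and completeness}

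\begin{proof}[Proof of Theorem \ref{thm:examples}]
On \(\R^3\) with coordinates \((s,t,w)\) consider the coframe
\begin{equation*}
\eta=dt-a'\,dw,\qquad\alpha=\tfrac12e^{t}(ds+a\,dw),\qquad\beta=\tfrac12e^{-t}(ds-a\,dw).
\end{equation*}
Then \eqref{eq:metric} reads \(g=\eta^2+\alpha^2+\beta^2+2\cos\theta\,\alpha\beta\).
This is positive definite by Lemma \ref{lem:ode}, and it is analytic because \eqref{eq:ode} is.
With \(W=a^{-1}\partial_w+\mu\,\partial_t\), the dual frame is
\begin{equation*}
T=\partial_t,\qquad X=e^{-t}(\partial_s+W),\qquad Y=e^{t}(\partial_s-W).
\end{equation*}
Clearly \([T,X]=-X\), \([T,Y]=Y\) and \(T(\theta)=0\).
By \eqref{eq:firstorder},
\begin{equation*}
[X,Y]=-2\big([\partial_s,W]+\mu W\big)=-2(\mu'+\mu^2)\,\partial_t=-2\cos\theta\;T.
\end{equation*}
So this is a Chebyshev frame.
Since
\begin{equation*}
Y(X(\theta))=Y(e^{-t}\theta')=\theta''+\mu\theta'=-\rho\sin\theta,
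\end{equation*}
Proposition \ref{prop:framecurvature} shows that the Ricci eigenvalues are \((\rho,\rho,-2)\).

To prove completeness, let \(P=a(s)\cosh t\).
Then \(T(P)=a\sinh t\) and \(X(P)=Y(P)=a'\).
The vector fields
\begin{equation*}
T,\qquad\frac{X+Y}{2\cos(\theta/2)},\qquad\frac{X-Y}{2\sin(\theta/2)}
\end{equation*}
are orthonormal, and \((a')^2\leq a^2\cos\theta\leq a^2\cos^2(\theta/2)\).
Hence
\begin{equation*}
|\nabla P|^2=a^2\sinh^2t+\frac{(a')^2}{\cos^2(\theta/2)}\leq P^2.
\end{equation*}
Both \(g\) and \(P\) descend to the quotient \(\R^2\times(\R/\Z)\) in which \(w\) is periodic.
There \(\log P\) is proper by Lemma \ref{lem:ode}, and its gradient has length at most \(1\).
So the quotient is complete, and so is its Riemannian cover \(\R^3\).

The minimum of \(\cot^2\theta\) is \(\cot^2\theta_0\), so by Remark \ref{rem:invariant} the metric determines \(\theta_0\).
\end{proof}

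\begin{rem}
The system \eqref{eq:ode} says that the surface \(ds^2+a^2dw^2\) has curvature \(-\cos\theta\) and that \(\Delta\theta=-\rho\sin\theta\) on it.
Its linearization at \(\theta=0\) is the equation \(\Delta\theta=-\rho\theta\) on the hyperbolic plane, which has positive solutions exactly when \(\rho\leq\frac14\).
\end{rem}


\section{The equations on a half-strip}\label{sec:strip}

In this section \(M\) is complete and has a Chebyshev frame.
We assume that there are \(\lambda>0\) and \(\varepsilon\in\{1,-1\}\) such that
\begin{equation}\label{eq:sign}
-\varepsilon f\geq\lambda\quad\text{on }M.
\end{equation}
Thus \(\varepsilon=1\) if \(f\) is negative and \(\varepsilon=-1\) if \(f\) is positive.
We move a short integral curve of \(X\) by the flow of \(\varepsilon Y\) and record the equations on the resulting surface.

\begin{lem}\label{lem:strip}
There are constants \(\delta,p_0>0\) and smooth functions \(\theta,p,k\) on \(\Sigma=[-2\delta,2\delta]\times[0,\infty)\), with coordinates \((x,y)\), such that \(0<\theta<\pi\) and
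\begin{enumerate}[label = (\alph*)]
\item \(\theta_x+k\,\theta_y=p\); \label{item:transport}
\item \(p_y\geq\lambda\sin\theta\) and \(p\geq p_0\); \label{item:growth}
\item \(k_{yy}=2\varepsilon\cos\theta\) and \(k(x,0)=k_y(x,0)=0\). In particular \(|k|\leq y^2\). \label{item:slope}
\end{enumerate}
\end{lem}

\begin{proof}
Let \(p=X(\theta)\).
By \eqref{eq:sinegordon} and \eqref{eq:sign} we have \(\varepsilon Y(p)\geq\lambda\sin\theta>0\), so \(p\) is not identically zero.
Replacing \(X,Y\) by \(-X,-Y\) gives a Chebyshev frame with the same angle and changes the sign of \(p\).
We may therefore choose an integral curve \(c\colon[-2\delta,2\delta]\to M\) of \(X\) along which \(p\geq p_0>0\).

The unit vector field \(\varepsilon Y\) is complete.
Let \(F(x,y)\) be the image of \(c(x)\) under its flow at time \(y\), and denote the pullbacks of \(\theta\) and \(p\) by \(F\colon\Sigma\to M\) by the same letters.
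Then \ref{item:growth} holds.

Let \(\eta,\alpha,\beta\) be the coframe dual to \(T,X,Y\).
By \eqref{eq:brackets},
\begin{equation*}
d\eta=2\cos\theta\;\alpha\wedge\beta,\qquad d\alpha=\eta\wedge\alpha,\qquad d\beta=-\eta\wedge\beta.
\end{equation*}
Write \(F_*\partial_x=\tau T+AX+BY\), and recall that \(F_*\partial_y=\varepsilon Y\).
Evaluating the pullbacks of these three equations on \((\partial_y,\partial_x)\) gives
\begin{equation*}
\tau_y=-2\varepsilon A\cos\theta,\qquad A_y=0,\qquad B_y=\varepsilon\tau.
\end{equation*}
At \(y=0\) we have \(A=1\) and \(\tau=B=0\).
Hence \(A\equiv1\), and \(k=-\varepsilon B\) satisfies \ref{item:slope}.
Finally \(F_*(\partial_x+k\,\partial_y)=X+\tau T\) and \(T(\theta)=0\), which proves \ref{item:transport}.
\end{proof}

\begin{defn}
A \emph{transversal} is the graph in \(\Sigma\) of a solution \(y(x)\) of the ODE \(y'=k(x,y)\).
\end{defn}

By Lemma \ref{lem:strip}\ref{item:transport}, along a transversal defined on \([x_0,x_1]\) we have
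\begin{equation}\label{eq:integral}
\int_{x_0}^{x_1}p\,dx=\theta(x_1,y(x_1))-\theta(x_0,y(x_0))<\pi.
\end{equation}
The segment \(y=0\) is a transversal, so every other transversal stays in the region \(y>0\).
There Lemma \ref{lem:strip}\ref{item:slope} gives
\begin{equation}\label{eq:lipschitz}
\left|\frac{d}{dx}\,\frac1y\right|\leq1.
\end{equation}
If we follow a transversal to the right or to the left, then either it reaches the side of \(\Sigma\), or \(y(x)\to\infty\) as \(x\) tends to some \(x_1\in[-2\delta,2\delta]\).
In the second case we say that it \emph{escapes} at \(x_1\).

Together, \eqref{eq:integral} and \eqref{eq:lipschitz} limit the growth of \(p\).

\begin{lem}\label{lem:nogrowth}
There are no constants \(c,y_1>0\) such that \(p(x,y)\geq c\,y/\log y\) whenever \(|x|\leq\delta\) and \(y\geq y_1\).
\end{lem}

\begin{proof}
Suppose there are, and assume without loss of generality that \(y_1\geq e\).
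The function \(\psi(u)=1/(u\log(1/u))\) is decreasing on \((0,1/y_1]\) and is not integrable at \(0\).
Let \(\delta_1=\min\{\delta,1/(2y_1)\}\) and \(0<u_0\leq\delta_1\), and follow the transversal through \((0,1/u_0)\) to the right.
As long as it is defined and \(x\leq\delta_1\), the function \(u=1/y\) satisfies \(u\leq u_0+x\leq1/y_1\) by \eqref{eq:lipschitz}, and hence \(p\geq c\,\psi(u)\).

If the transversal escapes at some \(x_1\leq\delta_1\), then \(u\leq x_1-x\), and so \(\int_0^{x_1}p\,dx=\infty\).
This contradicts \eqref{eq:integral}.
Thus it is defined on \([0,\delta_1]\), and
\begin{equation*}
\pi>\int_0^{\delta_1}p\,dx\geq c\int_{u_0}^{u_0+\delta_1}\psi(u)\,du.
\end{equation*}
The right hand side tends to infinity as \(u_0\to0\), which is again a contradiction.
\end{proof}


\section{Proof of Theorem \ref{thm:obstruction}}\label{sec:obstruction}

Suppose that \(M\) is a complete manifold as in Theorem \ref{thm:obstruction}.
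We may pass to the universal cover.
In both cases \(\inf|f+2|>0\), so \(M\) has a Chebyshev frame by Proposition \ref{prop:frameexists}, and \eqref{eq:sign} holds with \(\lambda=\inf|f|\).
From now on we work on the half-strip \(\Sigma\) of Lemma \ref{lem:strip}.

\subsection{The positive case}
Assume that \(\lambda>\frac14\).
Choose \(\kappa>\frac14\) and \(q>1\) with \(q\kappa<\lambda\), and then \(h_0\in(0,\frac{\pi}{2})\) such that
\begin{equation}\label{eq:sine}
\lambda\sin h\geq q\kappa\,h\qquad\text{for }0\leq h\leq h_0.
\end{equation}
With \(\omega=\sqrt{\kappa-1/4}\), the function \(\varphi(v)=\omega^{-1}\sqrt{v}\,\sin(\omega\log v)\) satisfies
\begin{equation*}
\varphi''=-\kappa\,\frac{\varphi}{v^2},\qquad\varphi(1)=0,\qquad\varphi'(1)=1.
\end{equation*}
It has a second zero in \((1,\infty)\), so \(\varphi'\) has a first zero \(b>1\).
On \([1,b]\) we have \(0\leq\varphi'\leq1\) and \(0\leq\varphi\leq b\).

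Fix \(L>0\).
For \(A>0\) and \(0<r\leq2\delta\), let \(S(A,r)\) be the statement
\begin{equation*}
p(x,y)\geq A\,\varphi'(L/y)\qquad\text{whenever }|x|\leq r\text{ and }L/b\leq y\leq L.
\end{equation*}
We show that a bound of this form improves itself, at the cost of slightly decreasing \(r\).

\begin{lem}\label{lem:improve}
Let \(0<d<r\leq2\delta\), and suppose that \(Ab/L\leq p_0d\leq h_0\).
Then \(S(A,r)\) implies \(S(qA,r-d)\).
\end{lem}

\begin{proof}
Let \(|x_0|\leq r-d\) and \(L/b\leq y_0\leq L\), and put \(v_0=L/y_0\in[1,b]\).
We first claim that
\begin{equation}\label{eq:anglebound}
\frac{A}{L}\,\varphi(v_0)\leq\theta(x_0,y_0)\leq\pi-\frac{A}{L}\,\varphi(v_0).
\end{equation}
Follow the transversal through \((x_0,y_0)\) to the right.
If it is defined on all of \([x_0,x_0+d]\), then \eqref{eq:integral} gives
\begin{equation*}
\pi-\theta(x_0,y_0)\geq p_0d\geq\frac{Ab}{L}\geq\frac{A}{L}\,\varphi(v_0).
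\end{equation*}
Otherwise it escapes at a point of \((x_0,x_0+d]\).
Then \(v=L/y\) starts at \(v_0\) and tends to \(0\), and \(|v'|\leq L\) by \eqref{eq:lipschitz}.
Let \(x_2\) be the first point at which \(v=1\), and let \(x_1\) be the last point of \([x_0,x_2]\) at which \(v=v_0\).
On \([x_1,x_2]\) we have \(1\leq v\leq v_0\) and \(|x|\leq r\), so \(S(A,r)\) applies, and
\begin{equation*}
\pi-\theta(x_0,y_0)\geq\int_{x_1}^{x_2}p\,dx\geq\frac{A}{L}\int_{x_1}^{x_2}\varphi'(v)\,|v'|\,dx\geq\frac{A}{L}\,\varphi(v_0).
\end{equation*}
This proves the upper bound in \eqref{eq:anglebound}.
Following the transversal to the left proves the lower bound in the same way.

Since \(A\varphi(v_0)/L\leq h_0\), we get from \eqref{eq:anglebound}, \eqref{eq:sine} and Lemma \ref{lem:strip}\ref{item:growth} that
\begin{equation*}
p_y(x_0,y_0)\geq q\kappa\,\frac{A}{L}\,\varphi(L/y_0).
\end{equation*}
Now let \(L/b\leq y\leq L\) and integrate over \(y_0\in[L/b,y]\).
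Using \(p>0\) and substituting \(v=L/y_0\), we obtain
\begin{equation*}
p(x_0,y)\geq qA\int_{L/y}^{b}\kappa\,\frac{\varphi(v)}{v^2}\,dv=qA\,\varphi'(L/y).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}\ref{item:positive}]
For large \(L\) let
\begin{equation*}
N=\left\lceil\frac{\log L}{\log q}\right\rceil,\qquad d=\frac{\delta}{N},\qquad A_*=\frac{p_0\,d\,L}{b},\qquad A_j=\min\{q^jp_0,A_*\}.
\end{equation*}
We take \(L\) so large that \(p_0d\leq h_0\) and \(d\leq b\).
The statement \(S(A_0,2\delta)\) holds because \(p\geq p_0\) and \(\varphi'\leq1\).
Since \(A_j\leq A_*\) and \(A_{j+1}\leq qA_j\), Lemma \ref{lem:improve} and induction give \(S(A_j,2\delta-jd)\) for \(0\leq j\leq N\).
Now \(q^Np_0\geq Lp_0\geq A_*\), so \(A_N=A_*\) and \(S(A_*,\delta)\) holds.
At \(y=L\) it says that
\begin{equation*}
p(x,L)\geq\frac{p_0\,\delta}{b}\cdot\frac{L}{N}\qquad\text{for }|x|\leq\delta.
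\end{equation*}
This is true for every sufficiently large \(L\), and \(N\) is at most a constant times \(\log L\).
We have reached a contradiction with Lemma \ref{lem:nogrowth}.
\end{proof}

\subsection{The negative case}
Here \(\lambda\) may be small, and we use the sign in Lemma \ref{lem:strip}\ref{item:slope} to show that no transversal which meets the line \(x=0\) escapes.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}\ref{item:negative}]
We have \(\varepsilon=1\).
For \(z\geq0\) let \(y(x,z)\) be the maximal transversal with \(y(0,z)=z\).
The set of \(z\) for which it is defined on all of \([-2\delta,2\delta]\) is open in \([0,\infty)\) and contains \(0\).
Let \([0,z_*)\) be the component of \(0\) in this set, and let \(\Omega\subset\Sigma\) be the union of the transversals with \(z<z_*\).
By continuity, if \((x,y)\in\Omega\) then \(\{x\}\times[0,y]\subset\Omega\).

Along each of these transversals \(\theta\) increases at a rate of at least \(p_0\).
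Hence \(m=p_0\delta\) is less than \(\frac{\pi}{4}\), and on \(\Omega\) we have
\begin{equation}\label{eq:twosided}
\theta\geq m\quad\text{if }x\geq-\delta,\qquad\qquad\theta\leq\pi-m\quad\text{if }x\leq\delta.
\end{equation}
In particular \(\cos\theta\leq\cot m\,\sin\theta\) on the part of \(\Omega\) where \(x\geq0\).
By Lemma \ref{lem:strip}, at such points
\begin{equation*}
k_y(x,y)=2\int_0^y\cos\theta\,d\tilde y\leq2\cot m\int_0^y\sin\theta\,d\tilde y\leq K\,p(x,y),
\end{equation*}
where \(K=2\lambda^{-1}\cot m\).
Where \(x\leq0\) we have instead \(-\cos\theta\leq\cot m\,\sin\theta\), and hence \(-k_y\leq Kp\).

Differentiating the ODE of the transversals with respect to \(z\) gives \(\partial_x\log y_z=k_y\), with \(y_z(0,z)=1\).
Integrating from \(0\) to \(x\), in either direction, and using \eqref{eq:integral}, we find that \(\log y_z\leq K\pi\).
Therefore
\begin{equation*}
y(x,z)\leq e^{K\pi}z\qquad\text{for }|x|\leq2\delta\text{ and }z<z_*.
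\end{equation*}
If \(z_*\) were finite, then by continuity the transversal through \((0,z_*)\) would be bounded on its domain.
It could not escape, and so it would be defined on all of \([-2\delta,2\delta]\), contrary to the definition of \(z_*\).
Thus \(z_*=\infty\).

By \eqref{eq:twosided} we have \(\sin\theta\geq\sin m\), and hence \(p\geq\lambda y\sin m\), on the part of \(\Omega\) where \(|x|\leq\delta\).
Moreover \(y(x,z)\geq z/(1+z|x|)\) by \eqref{eq:lipschitz}.
So for every \(z>0\),
\begin{equation*}
\pi>\int_0^\delta p\big(x,y(x,z)\big)\,dx\geq\lambda\sin m\,\log(1+\delta z),
\end{equation*}
which is false for large \(z\).
\end{proof}


\section{Homogeneous models}\label{sec:models}

It remains to put the results together and to decide which of the eigenvalues belong to a homogeneous space.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
For all real \(\kappa\) and \(\tau\) there is a homogeneous space \(\mathbb{E}(\kappa,\tau)\) which fibers over the simply connected surface of curvature \(\kappa\) with bundle curvature \(\tau\).
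These are the products with a line, the Berger spheres, the Heisenberg group and \(\widetilde{SL}_2(\R)\).
Their Ricci eigenvalues are \((\kappa-2\tau^2,\kappa-2\tau^2,2\tau^2)\), so they realize every pair \((\rho,\sigma)\) with \(\sigma\geq0\).
The pairs with \(\rho=\sigma\) are realized by space forms.

In the remaining cases we scale so that \(\sigma=-2\), and we have \(\rho\neq-2\).
Theorem \ref{thm:obstruction} excludes \(\rho<0\) and \(\rho>\frac14\).
The homogeneous metric \(dt^2+e^{2t}dx^2+e^{-2t}dy^2\) realizes \(\rho=0\), and Theorem \ref{thm:examples} realizes every \(\rho\in(0,\frac14]\).

Finally, suppose that a homogeneous space has eigenvalues \((\rho,\rho,-2)\) with \(\rho\neq-2\).
Its universal cover has a Chebyshev frame by Proposition \ref{prop:frameexists}, and \(\theta\) is constant by Remark \ref{rem:invariant}.
Then \eqref{eq:sinegordon} gives \(\rho=0\), in agreement with \cite{Milnor} and \cite{KN}.
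So there is no homogeneous model when \(0<\rho\leq\frac14\).
\end{proof}

The examples have bounded curvature, but the derivative of the curvature is necessarily unbounded:

\begin{cor}
A complete 3-manifold with constant Ricci eigenvalues \((\rho,\rho,\sigma)\) and bounded \(\nabla\Ric\) has a homogeneous model.
\end{cor}

\begin{proof}
If not, then by Theorem \ref{thm:classification} we may assume that \(\sigma=-2\) and \(\rho>0\), and that the manifold is simply connected.
By \eqref{eq:ricci} and Proposition \ref{prop:framecurvature},
\begin{equation*}
|\nabla\Ric|^2=2(\rho+2)^2\,(2+4\cot^2\theta),
\end{equation*}
so \(\sin\theta\) is bounded away from zero.
Lemma \ref{lem:strip}\ref{item:growth} then gives \(p\geq cy\) on \(\Sigma\) for some \(c>0\), and this contradicts Lemma \ref{lem:nogrowth}.
\end{proof}


\end{document}
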